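\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\L{{\bf L}}
\def\G{{\mathcal G}}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\un{\underline}
\def\wto{\rightharpoonup}
\def\Lip{\operatorname{Lip}}
\def\step#1{\par\smallskip\noindent{\bf #1.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf Vanishing Viscosity Solutions for Conservation Laws\\ with Measurable Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit $\ve\to0$ for the equation $u_t+f(t,x,u)_x=\ve u_{xx}$, where $f$ is Lipschitz in $u$ and only measurable in $(t,x)$. The distance between any two limits is bounded by the largest integral, along a Lipschitz curve, of the one-sided oscillation of $f$ in $x$. This bound is attained. In particular, the limit is unique whenever $f$ has left and right limits in $x$ for a.e.~$t$, with no regularity in time and no condition on the jump set. More generally, one-sided limits may fail on any set which is null on every Lipschitz curve, and no other Borel set has this property. The limit is a weak solution, characterized by an explicit admissibility condition.

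As an application, we determine the scalar fluxes for which a class of $2\times 2$ triangular systems has a unique vanishing viscosity limit for all bounded data.
\end{abstract}

\section{Introduction}

This paper concerns the behavior as $\ve\to0$ of the solutions $u^\ve$ to
\begin{equation}\label{visc}
u_t+f(t,x,u)_x~=~\ve u_{xx},\qquad u(0,x)~=~u_0(x)\in[0,1],
\end{equation}
on $\Omega\doteq\,]0,T[\,\times\R$. We ask whether they have a single limit, and whether this limit solves
\begin{equation}\label{cl}
u_t+f(t,x,u)_x~=~0 .
\end{equation}
Two assumptions are in force throughout. The second one makes $[0,1]$ an invariant region.
\begin{itemize}
\item[{\bf (F1)}] {\it The function $f:[0,T]\times\R\times[0,1]\to\R$ is Borel measurable, and $\omega\mapsto f(t,x,\omega)$ is Lipschitz with a constant $L>0$ independent of $(t,x)$.}
\item[{\bf (F2)}] {\it One has $f(t,x,0)=0$, and $f(t,x,1)$ does not depend on $x$.}
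\end{itemize}

For a flux with one jump, the vanishing viscosity limit is well understood, both for conservation laws \cite{AKR,Di,GS} and for Hamilton--Jacobi equations \cite{LS}. Related work covers finitely many discontinuities \cite{CR}, convex Hamiltonians measurable in time at a fixed junction \cite{Br}, and piecewise smooth interfaces in several dimensions \cite{Mi}. For certain fluxes with a rectifiable jump set, uniqueness of entropy solutions is proved in \cite{CDDG}. The existence theory \cite{KRT,Pa} assumes that $f_x$ is a measure.

The most general convergence result for \eqref{visc} known to us is due to Bressan, Guerra and Shen \cite{BGS}. They take $f=F(v(t,x),u)$ with $v$ {\it regulated}: on finitely many time intervals which nearly cover $[0,T]$, the function $v$ must be locally uniformly close to a step function, with jumps on finitely many disjoint Lipschitz curves having regulated speeds. They prove that the weak limit is unique, and that it solves \eqref{cl} if moreover the variation of $v(t,\cdot)$ is integrable in time. As they point out, their hypothesis can fail even when $v$ is a BV solution of a scalar conservation law, and uniqueness in that case was left undecided.

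We give an estimate valid for every measurable flux. Consider the one-sided envelopes
\[
\un f^\pm(t,x,\omega)\doteq\operatorname*{ess\,lim\,inf}_{y\to x\pm}f(t,y,\omega),\qquad
\ov f^\pm(t,x,\omega)\doteq\operatorname*{ess\,lim\,sup}_{y\to x\pm}f(t,y,\omega).
\]

\begin{definition}
The {\bf one-sided oscillation} of $f$ is
\[
\theta_f(t,x)~\doteq~\max_\pm\,\max_{\omega\in[0,1]}\bigl(\ov f^\pm-\un f^\pm\bigr)(t,x,\omega).
\]
A set $N\subset[0,T]\times\R$ is {\bf negligible} if $\{t\,;\ (t,\gamma(t))\in N\}$ has measure zero for every Lipschitz curve $\gamma:[0,T]\to\R$.
\end{definition}

Jumps do not contribute to $\theta_f$. Our condition for uniqueness is
\begin{itemize}
\item[{\bf (F3)}] {\it The set $\{\theta_f>0\}$ is negligible.}
\end{itemize}
If $F$ is continuous, then $f=F(v(t,x),u)$ satisfies {\bf (F3)} as soon as $v$ is bounded and $v(t,\cdot)$ has one-sided limits for a.e.~$t$. This includes all bounded $v\in BV_{loc}$, and the indicator function of $\{x>\beta(t)\}$ for any Borel function $\beta$. It also includes the regulated functions of \cite{BGS}: by the Borel--Cantelli lemma, for a.e.~$t$ such a function is a locally uniform limit of step functions of $x$.

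Let $U^\ve$ be the integrated solution, defined by $U^\ve_x=u^\ve$ and \eqref{hj} below. Our results are as follows.
\begin{itemize}
\item Under {\bf (F1)}, {\bf (F2)} alone, one has (Theorem~\ref{t:main})
\begin{equation}\label{main}
\limsup_{\ve\to0}U^\ve(t,x)-\liminf_{\ve\to0}U^\ve(t,x)~\le~\sup_{\gamma(t)=x,\ |\dot\gamma|\le L}\ \int_0^t\theta_f(s,\gamma(s))\,ds .
\end{equation}
Hence {\bf (F3)} implies that $u^\ve$ has a unique weak limit. This limit is characterized by the rate at which mass crosses each Lipschitz curve.
\item If $\theta_f=0$ a.e., in particular under {\bf (F3)}, every limit solves \eqref{cl}. The convergence is strong if $f(t,x,\cdot)$ is affine on no interval (Theorem~\ref{t:strong}). No bound on the variation of $f$ is needed.
\item These statements are sharp (Section~\ref{s:ex}). Equality can hold in \eqref{main}. Every non-negligible Borel set contains $\{\theta_f>0\}$ for some flux with two different limits. Approximate one-sided limits do not suffice for uniqueness, nor does any $\L^1$ modulus of continuity weaker than that of BV functions.
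\item Let $g$ be smooth. The solutions of the triangular system
\begin{equation}\label{tri}
u_t+F(v,u)_x~=~\ve u_{xx},\qquad v_t+g(v)_x~=~0
\end{equation}
converge whenever $v(0,\cdot)\in BV$. They converge for all $F$ and all bounded $v(0,\cdot)$ if and only if $g$ is affine on no interval (Theorem~\ref{t:tri}).
\end{itemize}

We follow \cite{BGS} in working with $U^\ve$, but we do not approximate $f$ by step functions. We show instead that any gap between two solutions must be produced along a single Lipschitz curve (Lemma~\ref{l:curve}). At a typical point of that curve the flux can be frozen. The first step uses a quantity modelled on the width of Alberti, Cs\"ornyei and Preiss \cite{ACP}. The second adapts the blow-up arguments of Lions and Souganidis \cite{LS} and of Forcadel, Imbert and Monneau \cite{FIM}.

Section~\ref{s:par} contains a local comparison estimate for the parabolic equation. In Section~\ref{s:adm} we define admissible solutions and show that all viscous limits are admissible. Section~\ref{s:uni} proves the comparison principle and the estimate \eqref{main}. Section~\ref{s:str} deals with strong convergence, Section~\ref{s:ex} with counterexamples, and Section~\ref{s:tri} with triangular systems. Section~\ref{s:end} contains some final remarks.

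\section{Parabolic equations with measurable coefficients}\label{s:par}

We extend $f$ so that it is constant in $\omega$ on $]-\infty,0]$ and on $[1,\infty[$. Thus $|f|\le L$. Let $U_0$ be a primitive of $u_0$, and consider
\begin{equation}\label{duh}
U(t)~=~e^{\ve t\partial_x^2}U_0-\int_0^te^{\ve(t-s)\partial_x^2}f\bigl(s,\cdot,U_x(s,\cdot)\bigr)\,ds .
\end{equation}
The contraction mapping theorem, applied in $\L^\infty$ to the $x$-derivative of \eqref{duh}, gives a unique solution $U^\ve$ with bounded derivative $u^\ve=U^\ve_x$. This derivative is the mild solution of \eqref{visc}. The function $U^\ve$ is continuous, $U^\ve_t,U^\ve_{xx}\in\L^2_{loc}(\Omega)$, and
\begin{equation}\label{hj}
U^\ve_t+f(t,x,U^\ve_x)~=~\ve U^\ve_{xx},\qquad U^\ve(0,\cdot)=U_0 .
\end{equation}
We use two standard facts; see \cite{LSU} for the parabolic theory.
\begin{itemize}
\item[{\bf (P1)}] Let $W$ be continuous on a compact trapezoid, of class $H^1_{loc}$ in its interior, with $W_t-\ve W_{xx}\le L|W_x|$ in distributions. Then $W$ attains its maximum on the base or on the lateral sides. (Test with $(W-k)^+$ and use Gronwall's lemma.)
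\item[{\bf (P2)}] Two solutions $u,\tilde u$ of the equation in \eqref{visc} satisfy Kato's inequality
\[
\bigl((u-\tilde u)^+\bigr)_t+\bigl(f(t,x,\max\{u,\tilde u\})-f(t,x,\tilde u)\bigr)_x~\le~\ve\bigl((u-\tilde u)^+\bigr)_{xx}.
\]
(Test with $\min\{1,(u-\tilde u)^+/\delta\}$ and let $\delta\to0$.) In particular, ordered data give ordered solutions.
\end{itemize}
By {\bf (F2)} the constants $0,1$ are solutions, so $0\le u^\ve\le1$. Then \eqref{duh} gives
\[
|U^\ve(t+s,x)-U^\ve(t,x)|\le Ls+\sqrt{2\ve s}.
\]
Hence every sequence $\ve_n\to0$ has a subsequence along which $U^{\ve_n}$ converges locally uniformly to a Lipschitz function $U$, with $0\le U_x\le 1$. We call $U$ a {\bf viscous limit}.

For $0\le t_0<t_1\le T$, $x_1\in\R$ and $\rho\ge0$, set
\[
\Delta^\rho\doteq\bigl\{(t,x)\,;\ t_0\le t\le t_1,\ |x-x_1|\le L(t_1-t)+\rho\bigr\},\qquad \partial_0\Delta^\rho\doteq\Delta^\rho\cap\{t=t_0\}.
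\]
We call $\Delta\doteq\Delta^0$ a {\bf backward triangle}, with vertex $(t_1,x_1)$ and base $\partial_0\Delta$.

\begin{lemma}\label{l:par}
Let $\rho>0$, and let $B$ be continuous on $\Delta^\rho$ and of class $H^1_{loc}$ in its interior. Assume that
\[
B_t+f(t,x,B_x)-\ve B_{xx}~\ge~-\eta(t)
\]
in distributions, with $\eta\ge0$ bounded. If $M$ is the oscillation of $U^\ve-B$ on $\Delta^\rho$, then
\[
(U^\ve-B)(t_1,x_1)~\le~\max_{\partial_0\Delta^\rho}(U^\ve-B)+\int_{t_0}^{t_1}\eta\,dt+\frac{2MT\ve}{\rho^2}\,.
\]
The symmetric statement holds for lower barriers.
\end{lemma}

\begin{proof}
Put $k=M/\rho^2$ and $Z=k\bigl[(|x-x_1|-L(t_1-t))^+\bigr]^2$. Then $Z_t=L|Z_x|$ and $Z_{xx}\le2k$. The function $W=U^\ve-B-Z-\int_{t_0}^t(\eta+2k\ve)$ therefore satisfies
\[
W_t-\ve W_{xx}\le L|W_x+Z_x|-L|Z_x|\le L|W_x|.
\]
On the lateral sides $Z=M$, so that $W\le\min(U^\ve-B)$ there. The conclusion follows from {\bf (P1)}.
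\end{proof}

If the hypothesis holds on the whole strip and $B$ grows at most linearly, we can let $\rho\to\infty$. The last term then disappears, and the maximum becomes a supremum over $\R$.

\section{Admissible solutions}\label{s:adm}

The Godunov flux of a Lipschitz function $H$ is
\[
G_H(p,q)\doteq\min_{[p,q]}H\quad\hbox{if } p\le q,\qquad G_H(p,q)\doteq\max_{[q,p]}H\quad\hbox{if } q\le p .
\]
It is nondecreasing in $p$ and nonincreasing in $q$. Given Lipschitz functions $H^-,H^+$ which agree outside $]0,1[$, define the interface flux
\begin{equation}\label{G}
\G(p,q)~\doteq~\max_{c\in\R}\ \min\bigl\{G_{H^-}(p,c),\,G_{H^+}(c,q)\bigr\}.
\end{equation}
This is the known flux of the vanishing viscosity coupling across one jump \cite{AC,AKR,Di}. At $c=\min\{0,p,q\}$ one has $G_{H^-}(p,c)\ge H^\pm(c)\ge G_{H^+}(c,q)$, and the reverse holds at $c=\max\{1,p,q\}$. So the two terms in \eqref{G} agree at some intermediate $c$, and by monotonicity their common value is $\G(p,q)$. In particular max and min can be interchanged in \eqref{G}, and
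\begin{equation}\label{cons}
\min_\pm H^\pm(p)~\le~\G(p,p)~\le~\max_\pm H^\pm(p).
\end{equation}
If the derivatives of $H^\pm$ lie in $[-\ell^+,\ell^-]$, with $\ell^\pm\ge0$, then $\partial_pG_{H^\pm}\in[0,\ell^-]$ and $\partial_qG_{H^\pm}\in[-\ell^+,0]$. Consequently
\begin{equation}\label{mono}
\G(p',q')~\le~\G(p,q)+\max\bigl\{0,\ \ell^-(p'-p),\ \ell^+(q-q')\bigr\}.
\end{equation}

Given a Lipschitz curve $\gamma$ and a time $t$ at which $\dot\gamma(t)$ exists, set
\[
\un H^\pm(\omega)\doteq\un f^\pm(t,\gamma(t),\omega)-\dot\gamma(t)\omega,\qquad
\ov H^\pm(\omega)\doteq\ov f^\pm(t,\gamma(t),\omega)-\dot\gamma(t)\omega .
\]
Call $\un\G_f$ and $\ov\G_f$ the corresponding interface fluxes. When $|\dot\gamma(t)|\le L$, they satisfy \eqref{mono} with
\begin{equation}\label{ell}
\ell^\pm~\doteq~L\pm\dot\gamma(t).
\end{equation}
We write $\ov D^\pm U$ and $\un D^\pm U$ for the upper and lower limits of $\bigl(U(t,y)-U(t,x)\bigr)/(y-x)$ as $y\to x\pm$.

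\begin{definition}\label{d:adm}
A Lipschitz function $U$ on $[0,T]\times\R$ is a {\bf subsolution} for $f$ if, for every Lipschitz curve $\gamma$ and a.e.~$t$,
\begin{equation}\label{sub}
\frac d{dt}U(t,\gamma(t))+\un\G_f\bigl(\un D^-U,\ov D^+U\bigr)~\le~0 .
\end{equation}
It is a {\bf supersolution} if, in the same sense,
\begin{equation}\label{sup}
\frac d{dt}U(t,\gamma(t))+\ov\G_f\bigl(\ov D^-U,\un D^+U\bigr)~\ge~0 .
\end{equation}
Here the Dini derivatives are taken at $(t,\gamma(t))$. If both conditions hold, $U$ is an {\bf admissible solution}.
\end{definition}

When $f$ and $u=U_x$ have one-sided limits, this says that mass crosses $\gamma$ at the rate $\G(u^-,u^+)$.

Our first lemma freezes the flux along a curve. Let $\un f_r^\pm(t,x,\omega)$ and $\ov f_r^\pm(t,x,\omega)$ be the essential infimum and supremum of $f(t,\cdot,\omega)$ on the interval between $x$ and $x\pm r$. These functions are Borel and $L$-Lipschitz in $\omega$. As $r\downarrow0$ they converge monotonically to $\un f^\pm$ and $\ov f^\pm$, uniformly in $\omega$. Below, $\|\cdot\|$ is the supremum norm in $\omega$.

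\begin{lemma}\label{l:leb}
Let $\gamma$ be Lipschitz. For a.e.~$\tau\in\,]0,T[$, the function
\begin{align*}
\eta_r(t)\doteq|\dot\gamma(t)-\dot\gamma(\tau)|&+\sum_\pm\bigl\|\un f^\pm_r(t,\gamma(t),\cdot)-\un f^\pm(\tau,\gamma(\tau),\cdot)\bigr\|\\
&+\sum_\pm\bigl\|\ov f^\pm_r(t,\gamma(t),\cdot)-\ov f^\pm(\tau,\gamma(\tau),\cdot)\bigr\|
\end{align*}
satisfies $\int_{\tau-r}^{\tau+r}\eta_r\,dt=o(r)$ as $r\to0$. We call such a time {\bf regular} for $f$ and $\gamma$.
\end{lemma}

\begin{proof}
Consider the term with $\un f^+$; the other envelopes are treated alike. The functions $e_k(t)=\|(\un f^+-\un f^+_{1/k})(t,\gamma(t),\cdot)\|$ tend to zero pointwise. Let $\tau$ be a Lebesgue point of $\dot\gamma$, of every $e_k$, and of $t\mapsto\un f^+(t,\gamma(t),\cdot)\in C([0,1])$. For $r\le1/k$ the term is at most
\[
e_k(t)+\|\un f^+(t,\gamma(t),\cdot)-\un f^+(\tau,\gamma(\tau),\cdot)\|.
\]
The upper limit of its averages is therefore at most $e_k(\tau)$. Now let $k\to\infty$.
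\end{proof}

\begin{proposition}\label{p:adm}
Every viscous limit is an admissible solution.
\end{proposition}

\begin{proof}
\step1 Let $U=\lim U^{\ve_n}$. Fix $\gamma$ and a regular time $\tau$ at which $U(t,\gamma(t))$ is differentiable. Put $\xi=\gamma(\tau)$, $p=\un D^-U(\tau,\xi)$, $q=\ov D^+U(\tau,\xi)$ and $\lambda=\un\G_f(p,q)$. Choose $c\in[0,1]$ with $G_{\un H^-}(p,c)=G_{\un H^+}(c,q)=\lambda$. For $\delta,r>0$ define a profile $\phi:\R\to[0,1]$ as follows.
\begin{itemize}
\item If $p\le c$, then $\phi=p$ for $y\le-\delta r$, and $\phi$ rises linearly to $\phi(0-)=c$. If $p>c$, then for $y<0$ the profile is constant, equal to a maximum point of $\un H^-$ on $[c,p]$.
\item If $c\le q$, then $\phi$ rises linearly from $\phi(0+)=c$ to $q$, and $\phi=q$ for $y\ge\delta r$. If $c>q$, then for $y>0$ the profile is constant, equal to a maximum point of $\un H^+$ on $[q,c]$.
\end{itemize}
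In all cases $\un H^\pm(\phi(y))\ge\lambda$ for $\pm y>0$. Since $\phi(0-)\ge c\ge\phi(0+)$, we have $\phi'\le1/(\delta r)$ in distributions. The primitive $\Phi(y)=\int_0^y\phi$ satisfies $\Phi(y)\ge py-\delta r$ for $y\le0$, and $\Phi(y)\ge qy-\delta r$ for $y\ge0$.

\step2 Set $B(t,x)=U(\tau,\xi)+\Phi(x-\gamma(t))-\lambda(t-\tau)$. In the region $|x-\gamma(t)|<r$,
\[
B_t+f(t,x,B_x)-\ve B_{xx}~=~f(t,x,\phi)-\dot\gamma(t)\phi-\lambda-\ve\phi'~\ge~-\eta_r(t)-\frac\ve{\delta r}\,.
\]
By the choice of $p,q$, we have $(U-B)(\tau,x)\le\delta r+o(r)$ for $|x-\xi|\le r$. Let $\kappa=1/(2+2L+2\Lip\gamma)$. Apply Lemma~\ref{l:par} with $t_0=\tau$, $t_1=\tau+\kappa r$, $x_1=\gamma(t_1)$ and $\rho=r/2$, so that $\Delta^\rho$ lies in the above region. Letting $\ve=\ve_n\to0$ we obtain
\[
U(t_1,\gamma(t_1))-U(\tau,\xi)+\lambda\kappa r~\le~\delta r+o(r).
\]
Divide by $\kappa r$, let $r\to0$, and then let $\delta\to0$. This gives \eqref{sub}. The proof of \eqref{sup} is the same, with all inequalities reversed and maxima replaced by minima.
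\end{proof}

\section{The unique weak vanishing viscosity limit}\label{s:uni}

Let $\Delta$ be a backward triangle with vertex $(t_1,x_1)$. Call $\Gamma$ the compact set of $L$-Lipschitz curves $\gamma:[t_0,t_1]\to\R$ with $\gamma(t_1)=x_1$. We extend these curves by constants when needed. For a Borel function $\psi\ge0$ set
\[
\|\psi\|_\Delta~\doteq~\sup_{\gamma\in\Gamma}\int_{t_0}^{t_1}\psi(t,\gamma(t))\,dt .
\]
Given a curve $\gamma$ and a time $\tau$, we rescale a locally Lipschitz function $W$ by
\[
W_r(s,y)~\doteq~\frac1r\Bigl[W\bigl(\tau+rs,\gamma(\tau+rs)+ry\bigr)-W\bigl(\tau+rs,\gamma(\tau+rs)\bigr)\Bigr].
\]
These functions vanish at $y=0$ and are uniformly Lipschitz. A locally uniform limit along a sequence $r\to0$ is called a {\bf blow-up}.

The following lemma involves no equation. It is the step that removes all assumptions on the geometry of the jumps.

\begin{lemma}\label{l:curve}
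Let $W$ be locally Lipschitz. Let $\theta\ge0$ be bounded, Borel, and upper semicontinuous in $x$. Assume that
\begin{equation}\label{gap}
W(t_1,x_1)~>~\max_{\partial_0\Delta}W+\|\theta\|_\Delta .
\end{equation}
Then there is a curve $\gamma\in\Gamma$ such that the following holds for a set of times $\tau\in\,]t_0,t_1[$ of positive measure. The derivatives $\dot\gamma(\tau)$ and $d=\frac d{dt}W(t,\gamma(t))|_{t=\tau}$ exist, and there is a number $m$ with
\begin{equation}\label{m}
0~\le~m~<~d-\theta(\tau,\gamma(\tau))
\end{equation}
such that, with $\ell^\pm=L\pm\dot\gamma(\tau)$,
\begin{equation}\label{cone}
\limsup_{r\to0}W_r(s,y)\le mh\qquad\hbox{whenever}\quad s\in\R,\quad h>0,\quad-\ell^-h\le y\le\ell^+h .
\end{equation}
\end{lemma}

\begin{proof}
\step1 Every bounded upper semicontinuous $\psi\ge0$ on $\Delta$ has, for each $\delta>0$, a continuous majorant $\psi'$ with $\|\psi'\|_\Delta\le\|\psi\|_\Delta+\delta$. Indeed, take continuous functions $\psi^k\downarrow\psi$. The sets of curves in $\Gamma$ along which $\int\psi^k\ge\|\psi\|_\Delta+\delta$ are compact and decrease to the empty set. Hence one of them is empty.

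\step2 Fix $\delta>0$. For each open interval $I$ with rational endpoints, the function $t\mapsto\sup_{x\in I}\theta(t,x)$ is Lebesgue measurable, because projections of Borel sets are. By Lusin's theorem, all these functions are continuous on one compact set $J\subset[t_0,t_1]$ whose complement has measure less than $\delta$. It follows that $\theta(t,x){\bf 1}_J(t)$ is upper semicontinuous in both variables. Take a continuous majorant as in step 1, and add $(\sup\theta)(1-{\bf 1}_J(t))$. We obtain a bounded lower semicontinuous function $\psi_0\ge\theta$ on $\Delta$ with
\[
\|\psi_0\|_\Delta\le\|\theta\|_\Delta+(1+\sup\theta)\,\delta .
\]

\step3 For $n\ge1$, let $K_n$ be the set of points $(t,x)\in\Delta$ with $t\ge t_0+1/n$ such that
\begin{equation}\label{Kn}
W(t-h,x+\lambda h)~\le~W(t,x)-\bigl(\psi_0(t,x)+\delta\bigr)h\qquad\hbox{for all } 0<h\le1/n,\ |\lambda|\le L .
\end{equation}
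These sets are compact. We claim that, if $\delta$ is small, then $\|{\bf 1}_{K_n}\|_\Delta>0$ for some $n$.

Suppose not. By step 1 there are continuous functions $\psi_n\ge(\Lip W){\bf 1}_{K_n}$ with $\|\psi_n\|_\Delta\le2^{-n}\delta$. Set $\psi=2\delta+\sum_{n\ge0}\psi_n$. Every $(t,x)\in\Delta$ with $t>t_0$ admits $h\in\,]0,t-t_0]$ and $|\lambda|\le L$ such that
\begin{equation}\label{seg}
W(t,x)-W(t-h,x+\lambda h)~\le~\int_0^h\psi(t-s,x+\lambda s)\,ds .
\end{equation}
Indeed, if $(t,x)\in K_n$, then $\psi>\Lip W$ nearby, and we take $\lambda=0$ and $h$ small. If $(t,x)$ belongs to no $K_n$, then the inequality in \eqref{Kn} fails for arbitrarily small $h$, while $\psi>\psi_0(t,x)+\delta$ nearby.

Consider the $L$-Lipschitz curves $\gamma:[\tau,t_1]\to\R$, with $\tau\ge t_0$ and $\gamma(t_1)=x_1$, which satisfy
\[
W(t_1,x_1)\le W(\tau,\gamma(\tau))+\int_\tau^{t_1}\psi(t,\gamma(t))\,dt .
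\]
Order them by extension. Every chain has an upper bound, by continuity of $W$ and monotone convergence. By Zorn's lemma there is a maximal curve, and by \eqref{seg} it has $\tau=t_0$. Hence
\[
W(t_1,x_1)\le\max_{\partial_0\Delta}W+\|\theta\|_\Delta+(2+\sup\theta+2T)\,\delta .
\]
For small $\delta$ this contradicts \eqref{gap}, proving the claim.

\step4 Thus there are $\gamma\in\Gamma$, $n\ge1$ and a set $E$ of positive measure with $(t,\gamma(t))\in K_n$ for $t\in E$. After shrinking $E$, we can find a constant $\kappa$ with $\theta<\kappa\le\theta+\delta$ at all these points. Let $\tau$ be a density point of $E$, belonging to $E$, at which $\sigma=\dot\gamma(\tau)$ and $d$ exist. Put $m=d-\kappa$.

Given $s,h,y$ as in \eqref{cone}, write $y=(\sigma+\lambda)h$ with $|\lambda|\le L$. Choose $t_r\in E$ with $t_r=\tau+r(s+h)+o(r)$. By \eqref{Kn},
\[
W\bigl(t_r-rh,\gamma(t_r)+\lambda rh\bigr)~\le~W(t_r,\gamma(t_r))-\kappa rh .
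\]
Up to $o(r)$, the left side is $W(\tau+rs,\gamma(\tau+rs)+ry)$, and the right side is $W(\tau+rs,\gamma(\tau+rs))+mrh$. This proves \eqref{cone}. Taking $y=0$ shows that $m\ge0$, and \eqref{m} follows.
\end{proof}

We first use this lemma to compare a subsolution with a smooth function.

\begin{lemma}\label{l:smooth}
Let $U$ be a subsolution. Let $\varphi\in C^1$ satisfy $\varphi_t+\min_\pm\un f^\pm(t,x,\varphi_x)\ge-\eta(t)$ on $\Delta$, where $\eta\ge0$ is bounded and Borel. Then
\[
(U-\varphi)(t_1,x_1)\le\max_{\partial_0\Delta}(U-\varphi)+\int_{t_0}^{t_1}\eta\,dt .
\]
The symmetric statement holds for supersolutions.
\end{lemma}

\begin{proof}
Otherwise apply Lemma~\ref{l:curve} to $W=U-\varphi$ and $\theta=\eta$, and choose $\tau$ at which \eqref{sub} also holds. Taking $s=0$, $h=1$ and $y=\pm\ell^\pm$ in \eqref{cone} gives
\[
\ell^+(\ov D^+U-\varphi_x)\le m,\qquad\ell^-(\varphi_x-\un D^-U)\le m .
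\]
By \eqref{sub}, \eqref{mono} and \eqref{cons},
\[
d~\le~-\un\G_f(\un D^-U,\ov D^+U)-\varphi_t-\dot\gamma\varphi_x~\le~m-\un\G_f(\varphi_x,\varphi_x)-\varphi_t-\dot\gamma\varphi_x~\le~m+\eta(\tau).
\]
This contradicts \eqref{m}.
\end{proof}

\begin{lemma}\label{l:blow}
Let $U$ be a subsolution, let $\gamma$ be $L$-Lipschitz, and let $\tau$ be a regular time at which $a=-\frac d{dt}U(t,\gamma(t))$ exists. Then every blow-up $\widehat U$ satisfies
\[
\widehat U_s+\un H^\pm(\widehat U_y)~\le~a\qquad\hbox{for }\pm y>0
\]
in the viscosity sense. For supersolutions the reverse inequality holds, with $\ov H^\pm$.
\end{lemma}

\begin{proof}
We treat $y>0$. Suppose that $\widehat U-\varphi$ has a local maximum at $(s_0,y_0)$, with $y_0>0$, and that $\varphi_s+\un H^+(\varphi_y)>a+\delta$ there for some $\delta>0$. For small $h>0$, on
\[
D=\bigl\{s_0-h\le s\le s_0,\ -\ell^-(s_0-s)\le y-y_0\le\ell^+(s_0-s)\bigr\}
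\]
we have $y>0$, the strict inequality persists, and $\widehat U-\varphi$ is largest at $(s_0,y_0)$.

Put $\xi=\gamma(\tau)$ and $\sigma=\dot\gamma(\tau)$. The map $(t,x)=(\tau+rs,\ \xi+r\sigma s+ry)$ sends $D$ onto a backward triangle $\Delta_r$. For small $r$ and a fixed $C$, this triangle lies in the region $|t-\tau|<Cr$, $0<x-\gamma(t)<Cr$. There
\[
\un f^\pm(t,x,\cdot)~\ge~\un f^+_{Cr}(t,\gamma(t),\cdot)~\ge~\un f^+(\tau,\xi,\cdot)-\eta_{Cr}(t).
\]
So Lemma~\ref{l:smooth} applies on $\Delta_r$ to $\varphi^r(t,x)=U(\tau,\xi)+r[\varphi(s,y)-(a+\delta)s]$, with $\eta=\eta_{Cr}$. By Lemma~\ref{l:leb} the error term is $o(r)$.

Along the sequence defining $\widehat U$, the function $(U-\varphi^r)/r$ converges uniformly on $D$ to $\widehat U-\varphi+\delta s$. Hence
\[
(\widehat U-\varphi)(s_0,y_0)+\delta h\le\max_D(\widehat U-\varphi),
\]
a contradiction.
\end{proof}

The next lemma replaces the existence of traces. It uses the classical comparison principle \cite{CEL}: for continuous $H$, a continuous viscosity subsolution and supersolution of $w_s+H(w_y)=a$ on a bounded rectangle are ordered if they are ordered on the base and on the lateral sides.

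\begin{lemma}\label{l:sep}
Let $H$ be Lipschitz and $a<b$. Let $A,B$ be Lipschitz near the origin in $\{y\ge0\}$ and vanish at $y=0$. Put $A_r(s,y)=A(rs,ry)/r$ and $B_r(s,y)=B(rs,ry)/r$. Assume that every joint blow-up $(\widehat A,\widehat B)$ satisfies, for $y>0$,
\[
\widehat A\le\widehat B,\qquad\widehat A_s+H(\widehat A_y)\le a,\qquad\widehat B_s+H(\widehat B_y)\ge b,
\]
the last two in the viscosity sense. Then $\limsup_{r\to0}A(0,r)/r\le\liminf_{r\to0}B(0,r)/r$.
\end{lemma}

\begin{proof}
\step1 We show that every joint blow-up satisfies
\begin{equation}\label{shift}
\widehat A(s^*+z,y)\le\widehat B(s^*,y)\qquad\hbox{for all } s^*,z\in\R,\ y\ge0 .
\end{equation}
With $C=|z|\Lip A$, we have $\widehat A(s+z,y)\le\widehat B(s,y)+C$. Put $s_0=s^*-C/(b-a)$. For $\delta>0$, the function
\[
\widehat B(s,y)+(b-a)(s^*-s)+\delta\bigl(y+(s-s_0)\Lip H\bigr)
\]
is a supersolution of $w_s+H(w_y)=a$. It dominates $\widehat A(s+z,y)$ on the base and lateral sides of $[s_0,s^*]\times[0,C/\delta]$, hence on the whole rectangle. Letting $\delta\to0$ gives \eqref{shift}.

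\step2 Suppose that $\liminf B(0,r)/r<p<\limsup A(0,r)/r$. Either $H(p)>a$ or $H(p)<b$. Replacing $(A,B,H(\cdot),a,b,p)$ by $(-B,-A,-H(-\,\cdot),-b,-a,-p)$ exchanges these cases, so we assume $H(p)>a$. Fix $\kappa>0$ such that $H(p')-\kappa>a$ for $|p'-p|\le\kappa$. Set $M=2(\Lip A+|p|+\kappa)/\kappa$.

Call $r$ {\it good} if $A_r(s,1)\le p$ for all $s\in[-M,0]$. Apply \eqref{shift} to a blow-up along which $B(0,r)/r$ tends to its lower limit. This shows that there are arbitrarily small good values of $r$.

\step3 Let $\widehat A$ be a blow-up along good values, and let $s^*\in[-M/2,0]$. The function
\[
py-\kappa y(1-y)+\kappa(s^*-s)
\]
is a classical supersolution on $[-M,s^*]\times[0,1]$, and it dominates $\widehat A$ on the base and lateral sides. Therefore
\begin{equation}\label{good}
\widehat A(s,y)\le py-\kappa y(1-y)\qquad\hbox{on }[-M/2,0]\times[0,1].
\end{equation}
Since $A_{r/2}(s,1)=2A_r(s/2,1/2)$, compactness and \eqref{good} show that $r/2$ is good whenever $r$ is good and sufficiently small. Hence there is $r_0$ such that all the numbers $r_k=2^{-k}r_0$ are good. By \eqref{good} again, $A_{r_k}(0,y)\le py+o(1)$ uniformly for $y\in[1/2,1]$. This gives $\limsup A(0,r)/r\le p$, a contradiction.
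\end{proof}

In the next theorem $g$ denotes a second flux satisfying {\bf (F1)}, {\bf (F2)} with the same $L$, and
\[
\theta_{f,g}(t,x)~\doteq~\max_\pm\,\max_\omega\,\bigl(\ov g^\pm-\un f^\pm\bigr)(t,x,\omega).
\]
This function is bounded, Borel and nonnegative, and $\theta_{f,f}=\theta_f$. It is upper semicontinuous in $x$. Indeed, on $]x,x+r[$ it is bounded by $\max_\omega(\ov g_r^+-\un f_r^+)(t,x,\omega)$, and similarly on the left.

\begin{theorem}\label{t:comp}
Let $U$ be a subsolution for $f$ and $V$ a supersolution for $g$. Then, on every backward triangle,
\[
(U-V)(t_1,x_1)~\le~\max_{\partial_0\Delta}(U-V)+\|\theta_{f,g}\|_\Delta .
\]
\end{theorem}

\begin{proof}
\step1 Suppose not, and apply Lemma~\ref{l:curve} to $W=U-V$. We can choose $\tau$ regular for both $f$ and $g$, and such that \eqref{sub} holds for $U$ and \eqref{sup} holds for $V$. At this time put
\[
a=-\frac d{dt}U(t,\gamma(t)),\qquad b=-\frac d{dt}V(t,\gamma(t)),\qquad\theta=\theta_{f,g}(\tau,\gamma(\tau)).
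\]
Then \eqref{m} reads
\begin{equation}\label{ab}
a~<~b-\theta-m .
\end{equation}

\step2 We claim that, at $(\tau,\gamma(\tau))$,
\begin{equation}\label{slopes}
\ell^+\bigl(\ov D^+U-\un D^+V\bigr)\le m,\qquad\ell^-\bigl(\ov D^-V-\un D^-U\bigr)\le m .
\end{equation}
The first inequality is trivial if $\ell^+=0$. Otherwise set $\mu=m/\ell^+$, $A=U_1$, $B=V_1+\mu y$ and $H=\un f^+(\tau,\gamma(\tau),\cdot)-\dot\gamma(\tau)\,\cdot$. Here $U_1,V_1$ are the rescalings with $r=1$. By \eqref{cone}, every joint blow-up satisfies $\widehat A\le\widehat B$ for $y>0$. For all $p$,
\[
H(p+\mu)~\ge~H(p)-m~\ge~\ov g^+(\tau,\gamma(\tau),p)-\dot\gamma(\tau)p-\theta-m .
\]
Lemma~\ref{l:blow} thus gives $\widehat A_s+H(\widehat A_y)\le a$ and $\widehat B_s+H(\widehat B_y)\ge b-\theta-m$. In view of \eqref{ab}, Lemma~\ref{l:sep} yields $\ov D^+U\le\un D^+V+\mu$. The second inequality in \eqref{slopes} follows in the same way after the reflection $y\mapsto-y$.

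\step3 Using in turn \eqref{sup}, the definition of $\theta$, \eqref{mono} with \eqref{slopes}, and \eqref{sub}, we find
\[
b\le\ov\G_g(\ov D^-V,\un D^+V)\le\un\G_f(\ov D^-V,\un D^+V)+\theta\le\un\G_f(\un D^-U,\ov D^+U)+m+\theta\le a+m+\theta .
\]
This contradicts \eqref{ab}.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{t:main}
Let $f$ satisfy {\bf (F1)}, {\bf (F2)}, and let $u_0:\R\to[0,1]$ be measurable.
\begin{itemize}
\item[(i)] The estimate \eqref{main} holds at every point $(t,x)$.
\item[(ii)] If {\bf (F3)} holds, there is exactly one admissible solution $U$ with $U(0,\cdot)=U_0$. As $\ve\to0$, one has $U^\ve\to U$ locally uniformly, and $u^\ve(t,\cdot)\wto u(t,\cdot)\doteq U_x(t,\cdot)$ weakly$^*$ in $\L^\infty(\R)$ for every $t$.
\item[(iii)] Under {\bf (F3)}, the limits corresponding to two initial data satisfy
\[
\int_a^b|u-\tilde u|(t,x)\,dx\le\int_{a-Lt}^{b+Lt}|u_0-\tilde u_0|\,dx .
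\]
\end{itemize}
\end{theorem}

\begin{proof}
The upper and lower limits in \eqref{main} are the values at $(t,x)$ of two viscous limits. Both are admissible by Proposition~\ref{p:adm}, so Theorem~\ref{t:comp} with $g=f$ gives (i). Under {\bf (F3)} we have $\|\theta_f\|_\Delta=0$ for all $\Delta$. Hence admissible solutions with the same initial value coincide, and (ii) follows by compactness. For (iii), test {\bf (P2)} with a smooth cutoff of the trapezoid of dependence, let $\ve\to0$, and use the weak lower semicontinuity of the $\L^1$ norm.
\end{proof}

If $u_0\in\L^1(\R)$, as in \cite{BGS}, then Lemma~\ref{l:par} with constant barriers controls the tails. The convergence in (ii) is then uniform on $[0,T]\times\R$.

\section{The strong vanishing viscosity limit}\label{s:str}

When $f_x$ is not a measure, the usual entropy estimates are not available. We therefore replace the constants in Kruzhkov's entropies by exact viscous solutions, in the spirit of the adapted entropies of \cite{AP}.

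We use two classical results on compensated compactness \cite[Section 16.2]{Da}. By Murat's lemma, a bounded sequence in $W^{-1,\infty}$ is precompact in $H^{-1}_{loc}$ if it is the sum of a precompact sequence in $H^{-1}_{loc}$ and a locally bounded sequence of measures. By the div--curl lemma, if a bounded sequence $u_j$ generates the Young measure $\nu$, and $e_i(u_j)_t+q_i(u_j)_x$ is precompact in $H^{-1}_{loc}$ for $i=1,2$, then
\begin{equation}\label{tartar}
\langle e_1q_2-e_2q_1\rangle=\langle e_1\rangle\langle q_2\rangle-\langle e_2\rangle\langle q_1\rangle ,
\end{equation}
where brackets denote integration against $\nu$.

\begin{theorem}\label{t:strong}
Assume {\bf (F1)}, {\bf (F2)}, and $\theta_f=0$ a.e.~in $\Omega$. Let $\ve_n\to0$, and let $u^{\ve_n}$ generate the Young measure $\nu_{t,x}$. Then, for a.e.~$(t,x)$, the function $f(t,x,\cdot)$ is affine on the convex hull of the support of $\nu_{t,x}$.

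Consequently, the weak limit of $u^{\ve_n}$ solves \eqref{cl} in distributions. If, for a.e.~$(t,x)$, the function $f(t,x,\cdot)$ is affine on no subinterval of $[0,1]$, then $u^{\ve_n}$ converges in $\L^1_{loc}$.
\end{theorem}

By Fubini's theorem, {\bf (F3)} implies $\theta_f=0$ a.e. In that case the conclusions apply to the whole family $u^\ve$.

\begin{proof}
\step1 By Lebesgue's theorem, $\un f^\pm\le f\le\ov f^\pm$ a.e. Hence, at a.e.~point $(\tau,\xi)$, all four envelopes equal $H\doteq f(\tau,\xi,\cdot)$. Lemma~\ref{l:leb} for constant curves and Fubini's theorem show that, at a.e.~such point,
\[
\beta_j(s)\doteq\operatorname*{ess\,sup}_{|y|<1}\bigl\|f(\tau+s/j,\xi+y/j,\cdot)-H\bigr\|~\to~0\qquad\hbox{in }\L^1(0,1).
\]
Fix such a point which is also a Lebesgue point of $\nu_{t,x}$, and put $\nu=\nu_{\tau,\xi}$ and $Q=\,]0,1[\,\times\,]-1,1[$. If $n(j)\to\infty$ fast enough, then $\epsilon_j\doteq j\ve_{n(j)}\to0$, and the functions $u_j(s,y)=u^{\ve_{n(j)}}(\tau+s/j,\xi+y/j)$ generate the constant Young measure $\nu$ on $Q$. On $Q$ they solve
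\begin{equation}\label{resc}
w_s+f_j(s,y,w)_y=\epsilon_jw_{yy},\qquad f_j(s,y,\omega)\doteq f(\tau+s/j,\xi+y/j,\omega).
\end{equation}
We extend $f_j$ periodically from $|y|<1$ to all $y\in\R$.

\step2 For $c\in[0,1]$, let $k_j^c$ solve \eqref{resc} with the constant initial value $c$. It is nondecreasing in $c$. By Lemma~\ref{l:par}, its integrated function differs from $cy-H(c)s$ by at most $\|\beta_j\|_{\L^1}$. Differentiating in $y$ and in $s$, and using \eqref{hj}, we obtain the weak$^*$ limits
\begin{equation}\label{kc}
k_j^c\wto c,\qquad H(k_j^c)\wto H(c).
\end{equation}
Let $S$ be the set of $c$ for which $k_j^c\to c$ in $\L^1(Q)$. It contains $0$ and $1$. It is closed, because monotonicity and \eqref{kc} give $\|k_j^c-k_j^{c'}\|_{\L^1(Q)}\to|Q|\,|c-c'|$.

We claim that $H$ is affine on each component $]c_1,c_2[$ of $[0,1]\setminus S$. If not, there is an affine function $l$ such that $H-l$, or $l-H$, attains its maximum over $[c_1,c_2]$ at a single point $c$, which is interior. To see this, tilt the chord slightly: the maximum remains interior, and it is unique for all but countably many slopes. Since $k_j^{c_1}\le k_j^c\le k_j^{c_2}$, the distance from $k_j^c$ to $[c_1,c_2]$ tends to zero in $\L^1(Q)$. By \eqref{kc}, the mean value of $(H-l)(k_j^c)$ tends to the extremal value $(H-l)(c)$. Therefore $k_j^c\to c$ in measure. Thus $c\in S$, a contradiction.

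\step3 Let $w$ be $u_j$ or $k_j^c$, and let $\zeta\in C_c^\infty(Q)$. Multiply \eqref{resc} by $\epsilon_jw\zeta^2$, write $f_j=H+(f_j-H)$, and integrate by parts. This gives
\[
\iint\epsilon_j^2w_y^2\zeta^2~\le~C\epsilon_j+\iint\beta_j\,\epsilon_j|w_y|\,\zeta^2 .
\]
Since $\beta_j\le2L$, also $\beta_j\to0$ in $\L^2$. Hence $\epsilon_jw_y\to0$ in $\L^2_{loc}(Q)$. For $c\in S$ consider the pairs
\[
e_c^+=(\omega-c)^+,\quad q_c^+=H(\max\{\omega,c\})-H(c),\qquad e_c^-=(c-\omega)^+,\quad q_c^-=H(c)-H(\min\{\omega,c\}).
\]
Apply {\bf (P2)} to $u_j$ and $k_j^c$, in both orders. Since $k_j^c\to c$, $\beta_j\to0$ and $\epsilon_jw_y\to0$ in $\L^2_{loc}$, we get
\[
e_c^\pm(u_j)_s+q_c^\pm(u_j)_y~=~\operatorname{div}R_j^\pm-\mu_j^\pm ,
\]
with $R_j^\pm\to0$ in $\L^2_{loc}$ and $\mu_j^\pm\ge0$. The measures $\mu_j^\pm$ are bounded as distributions and nonnegative, hence locally bounded. By Murat's lemma, \eqref{tartar} holds for any two of these pairs.

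\step4 Let $[\alpha_1,\alpha_2]$ be the convex hull of the support of $\nu$, and put $S'=S\,\cap\,]\alpha_1,\alpha_2[$. If $S'$ is empty, step 2 shows that $H$ is affine on $[\alpha_1,\alpha_2]$.

Otherwise take $c\le c'$ in $S'$. For the pairs $(e_c^-,q_c^-)$ and $(e_{c'}^+,q_{c'}^+)$ the left side of \eqref{tartar} vanishes. Hence $\langle q_c^-\rangle/\langle e_c^-\rangle=\langle q_{c'}^+\rangle/\langle e_{c'}^+\rangle$, the denominators being positive. All these ratios thus have one common value. Subtracting a linear function from $H$, we can assume that $\langle q_c^\pm\rangle=0$ for all $c\in S'$.

Since $q_c^+-q_c^-=H-H(c)$, it follows that $H=\langle H\rangle$ on $S'$. By step 2, $H$ is constant on $[\inf S',\sup S']$. If $c=\sup S'<\alpha_2$, then $c\in S'$, and $H$ is affine on $[c,\alpha_2]$ with slope $\langle q_c^+\rangle/\langle e_c^+\rangle=0$. The left end is treated in the same way. So $H$ is affine on $[\alpha_1,\alpha_2]$.

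\step5 It follows that $f(t,x,u^{\ve_n})\wto f(t,x,u)$, where $u$ is the weak limit. Hence $u$ solves \eqref{cl}. Under the last hypothesis $\nu_{t,x}$ is a Dirac mass a.e., which means strong convergence.
\end{proof}

\section{Counterexamples}\label{s:ex}

We begin with non-uniqueness. Choose a smooth function $F:\R\times[0,1]\to[-1,1]$ such that, for $|\alpha|\le1$,
\begin{gather*}
F(\alpha,0)=F(\alpha,1)=0,\qquad F(\alpha,\tfrac15)=-1,\qquad F(\alpha,\tfrac45)=1,\qquad F(0,\tfrac25)=1,\qquad F(0,\tfrac35)=-1,\\
F(1,\cdot)=1\ \hbox{ on }[\tfrac25,\tfrac45],\qquad F(-1,\cdot)=-1\ \hbox{ on }[\tfrac15,\tfrac35].
\end{gather*}
This is possible because the three values are prescribed on disjoint compact sets. We also arrange that $F(\alpha,0)=F(\alpha,1)=0$ for all $\alpha$. Take $0<x_1\le1/40$ and $0<x_{n+1}\le x_n^4$, and set
\[
I_n=[x_n,x_n+x_n^2],\qquad v_*=\sum_{n\ge1}(-1)^n{\bf 1}_{I_n},\qquad\ve_n=x_n^3 .
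\]
At viscosity $\ve_n$ the layers $I_k$ with $k>n$ are too thin to matter, and the layer $I_n$ determines the flow through the origin.

\begin{proposition}\label{p:non}
Let $\gamma$ be Lipschitz and let $E\subset[0,T]$ be Borel. Consider
\[
f(t,x,\omega)={\bf 1}_E(t)\,F\bigl(v_*(x-\gamma(t)),\omega\bigr)+\dot\gamma(t)\,\omega,\qquad u_0\equiv\tfrac12 .
\]
Then $\theta_f=2$ on $\{(t,\gamma(t))\,;\ t\in E\}$ and $\theta_f=0$ elsewhere. At each point $(t,\gamma(t))$, both sides of \eqref{main} equal $2\,|E\cap[0,t]|$. If $|E|>0$, then $u^\ve$ has at least two weak limit points.
\end{proposition}

\begin{proof}
The values of $\theta_f$ follow from $|F|\le1$ and $F(\pm1,\frac12)=\pm1$. Normalize $U_0(x)=(x-\gamma(0))/2$, and put $e(t)=|E\cap[0,t]|$.

Let $n$ be even. Define a continuous, piecewise affine profile $\phi$ by the following requirements. It is constant for $y\le0$, has slope $-2/\ve_n$ on $[0,2x_{n+1}]$, equals $\frac25$ on $[2x_{n+1},x_n]$, rises linearly to $\frac45$ on $I_n$, and equals $\frac45$ afterwards. Then $\frac25\le\phi(0)\le\frac25+4x_n\le\frac12$. Hence $\Phi(y)=\int_0^y\phi$ satisfies $\Phi(y)\ge y/2-x_n$ for all $y$.

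For $B(t,x)=\Phi(x-\gamma(t))-e(t)$, with $y=x-\gamma(t)$, we have
\[
B_t+f(t,x,B_x)-\ve_nB_{xx}~=~{\bf 1}_E(t)\bigl(F(v_*,\phi)-1\bigr)-\ve_n\phi' .
\]
The right side is at least $-4x_n\Lip F$ for $y<0$, is nonnegative on $[0,2x_{n+1}]$, equals $-\frac25x_n$ on $I_n$, and vanishes elsewhere. Lemma~\ref{l:par} gives
\[
U^{\ve_n}(t,\gamma(t))\le-e(t)+Cx_n .
\]
For odd $n$, the lower barrier $y-\Phi(y)+e(t)$ gives in the same way
\[
U^{\ve_n}(t,\gamma(t))\ge e(t)-Cx_n .
\]
So the left side of \eqref{main} is at least $2e(t)$, while the right side is at most $2e(t)$.

If $|E|>0$, we obtain two viscous limits which differ at $(T,\gamma(T))$. By \eqref{main} they agree for large $|x|$. Hence their $x$-derivatives differ.
\end{proof}

Together with Theorem~\ref{t:main}, this identifies the removable sets.

\begin{corollary}
A Borel set $N\subset[0,T]\times\R$ is negligible if and only if the following holds. For every flux satisfying {\bf (F1)}, {\bf (F2)} with $\theta_f=0$ outside $N$, and for every initial datum, $u^\ve$ has a unique weak limit.
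\end{corollary}

{\bf Remark.} For $\gamma\equiv0$ and $E=[0,T]$ the flux is $F(v_*(x),u)$. The function $v_*$ is locally a step function away from the origin, and the origin is a Lebesgue point. Thus the one-sided limits in {\bf (F3)} cannot be replaced by approximate limits.

Moreover, let $\varpi$ be any function with $\varpi(h)/h\to\infty$ as $h\downarrow0$. Choose each $x_n$ so small that $\varpi(h)\ge2(n+2)h$ for $h\le x_n^2$. Then, for all $0<h\le x_1^2$,
\[
\|v_*(\cdot+h)-v_*\|_{\L^1}~\le~2\sum_n\min\{h,x_n^2\}~\le~\varpi(h).
\]
So the modulus $O(h)$ of BV functions guarantees uniqueness, and no weaker modulus does.

\medskip
The next two examples show that neither hypothesis of Theorem~\ref{t:strong} can simply be dropped.

\begin{example}
Let $C\subset\R$ be compact, nowhere dense and of positive measure. Take $f={\bf 1}_C(x)\,\omega(1-\omega)$ and $u_0\equiv\frac12$. By Proposition~\ref{p:adm} applied to constant curves, every viscous limit is constant in time at each $x\notin C$. By continuity it is constant in time everywhere. Hence $u^\ve\wto\frac12$, which does not solve \eqref{cl}.
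\end{example}

\begin{example}
We construct a flux, $2\pi$-periodic and piecewise continuous in $x$, for which $u^\ve$ does not converge strongly. Let $T=1$, $u_0\equiv\frac12$, $\lambda_n=10^{-n}$, $\delta_n=\lambda_n/100$, $t_1=0$ and $t_{n+1}=t_n+2\lambda_n$. Take smooth functions $\chi,\tilde\chi:[0,1]\to[0,1]$. The first equals $1$ on $[\frac38,\frac58]$ and vanishes outside $]\frac14,\frac34[$. The second equals $1$ on $[\frac14,\frac34]$ and vanishes at $0$ and $1$. Write $Y^\ve=U^\ve-x/2$, and call $Y$ its limit. The flux is zero for $t\ge\frac29=\lim t_n$, and
\[
f=\begin{cases}\frac18{\bf 1}_{\R\setminus O_n}(x)\sin(x/\lambda_n)\,\chi(\omega)&\hbox{for } t_n\le t<t_n+\lambda_n,\\[1mm]
\lambda_n^{-1}R_n(x)\,\tilde\chi(\omega)&\hbox{for } t_n+\lambda_n\le t<t_{n+1},\end{cases}
\]
where $R_n=Y(t_n+\lambda_n,\cdot)$. The sets $O_n$ are chosen by induction, so that $Y(t_n,\cdot)=0$ for all $n$.

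At stage $n$, consider first the auxiliary flux which has $O_n=\emptyset$ and vanishes for $t\ge t_n+\lambda_n$. On $[t_n,t_n+\lambda_n]$ its limit is the classical solution $Y=-\frac18(t-t_n)\sin(x/\lambda_n)$. Afterwards it equals $Z_n\doteq-\frac18\lambda_n\sin(x/\lambda_n)$. Fix $\ve_n<1/n$ such that
\[
\sup_{t\ge t_n+\lambda_n,\ x\in\R}|Y^{\ve_n}-Z_n|<\delta_n .
\]
Now let $O_n$ be a $2\pi$-periodic union of equal open intervals, with centers equally spaced at distance at most $\delta_n$. If the intervals are short enough, the above inequality persists, by \eqref{duh} and Gronwall's lemma at the fixed viscosity $\ve_n$.

With this choice the limit $Y$ stays zero on $O_n$ during $[t_n,t_n+\lambda_n]$, as in the previous example. Hence $|R_n|\le\delta_n$. By Theorem~\ref{t:comp}, on this time interval $Y$ is also the limit of the viscous solutions restarted from $u=\frac12$ at time $t_n$. Since the constants $\frac14,\frac34$ are solutions there, $|R_n'|\le\frac14$. On the next time interval $Y=(t_{n+1}-t)R_n/\lambda_n$, as one checks by using mollifications of this function as barriers in Lemma~\ref{l:par}. So $Y(t_{n+1},\cdot)=0$, and the induction continues.

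The final flux satisfies {\bf (F1)}--{\bf (F3)}. By Lemma~\ref{l:par}, for $t\ge\frac29$,
\[
|Y^{\ve_n}-Z_n|~\le~2\delta_n+\sum_{k>n}\Bigl(\frac{\lambda_k}8+\delta_k\Bigr)~\le~\frac{\lambda_n}{16}\,.
\]
At these times $u^{\ve_n}\wto\frac12$, while $\int_0^{2\pi}|u^{\ve_n}-\frac12|\,dx$, the variation of $Y^{\ve_n}$ over a period, is at least $\frac14$.
\end{example}

\section{Triangular systems}\label{s:tri}

Consider \eqref{tri}, where $g$ is smooth and $v$ is the entropy solution with initial value $v_0\in\L^\infty(\R)$. We assume that $F(\alpha,\omega)$ is continuous and uniformly Lipschitz in $\omega\in[0,1]$, that $F(\alpha,0)=0$, and that $F(\alpha,1)$ is independent of $\alpha$.

\begin{theorem}\label{t:tri}
\begin{itemize}
\item[(i)] Assume that $v_0\in BV_{loc}$, or that $g$ is affine on no interval. Then, for every measurable $u_0:\R\to[0,1]$, the solutions $u^\ve$ have a unique weak limit $u$, and $(u,v)$ solves \eqref{tri} with $\ve=0$. The convergence holds in $\L^1_{loc}$ if no function $F(\alpha,\cdot)$ is affine on an interval.
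\item[(ii)] If $g$ is affine on some interval, there are a smooth $F$, a bounded $v_0$ and a constant $u_0$ for which $u^\ve$ has at least two weak limit points.
\end{itemize}
\end{theorem}

\begin{proof}
If $v_0\in BV_{loc}$, then $v(t,\cdot)\in BV_{loc}$ for all $t$. If $g$ is affine on no interval, then $\{g''\ne0\}$ is dense. Under this condition Bianchini and Marconi proved that a bounded entropy solution has left and right limits in $x$ at every point with $t>0$; see \cite{BM}, and also \cite[Introduction and Theorem 1]{Ma}. In both cases $f=F(v,\cdot)$ satisfies {\bf (F1)}--{\bf (F3)}. So (i) follows from Theorems~\ref{t:main} and~\ref{t:strong}.

If $g'\equiv\lambda$ on $[\alpha_0-\delta,\alpha_0+\delta]$, then $v=\alpha_0+\delta v_*(x-\lambda t)$ is an entropy solution. With $F$ as in Section~\ref{s:ex}, use the flux $F((\alpha-\alpha_0)/\delta,\omega)+\lambda\omega$. Proposition~\ref{p:non}, with $\gamma(t)=\lambda t$ and $E=[0,T]$, gives (ii).
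\end{proof}

In \cite{BGS}, convergence was obtained when $g''>0$, or when $g$ has one inflection point and $v_0\in BV$. Part (i) also covers the example given there, in which two shocks coincide on a Cantor set of times of positive measure.

\section{Concluding remarks}\label{s:end}

Assumption {\bf (F2)} can be replaced by an a priori bound. Suppose that $f$ is bounded and Lipschitz in $\omega\in\R$, and that the solutions $u^\ve$ are bounded uniformly in $\ve$. One can then cut off $f$ outside their range and make an affine change of the unknown. This produces a flux satisfying {\bf (F2)}, and it does not enlarge the set where one-sided limits fail.

Condition {\bf (F3)} is optimal as a condition on the set $\{\theta_f>0\}$, but it is not necessary for an individual flux. For instance, in the first example following the Remark of Section~\ref{s:ex}, the limit for $u_0\equiv\frac12$ is unique, and the same argument applies to every $u_0$. We do not have a characterization of all fluxes with a unique limit. We also do not treat the variant of \eqref{tri} with viscosity in both equations. There the flux depends on $\ve$, and the viscous shock profiles of $v$ are expected to modify the interface flux \eqref{G}.

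\end{document}
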